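\documentclass[11pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Recovering viscosity coefficients with $1+\eps$ derivatives\\ for the inverse Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

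\begin{abstract}
We prove that the Cauchy data of the Stokes system in a bounded Lipschitz domain $\Omega\subset\R^3$ determine every positive Lipschitz viscosity that belongs to $H^s(\Omega)$ for some $s>1$. In particular, global uniqueness holds in $C^{1,\alpha}(\overline\Omega)$ for every $\alpha>0$, whereas the known theorems require eight derivatives. The same regularity suffices inside an unknown inclusion. The proof constructs exponentially growing solutions after discarding a vanishing proportion of the incident waves. It then establishes holomorphic dependence on the null direction for a Cauchy--Riemann system with bounded measurable coefficients.
\end{abstract}

\section{Introduction}

The viscosity of a slowly moving fluid, such as a melt or a suspension, often varies from point to point and cannot be sampled directly. One would like to find it from the velocities and forces observed on the boundary, without assuming that it is very smooth. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $n$, and let $\mu\in L^\infty(\Omega)$ have a positive lower bound. The velocity $u\in H^1(\Omega)$ and the pressure $p\in L^2(\Omega)$ obey
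\begin{equation}\label{stokes}
\begin{cases}
-\dive(\mu\cD(u))+\nabla p=0&\text{in }\Omega,\\
\dive u=0&\text{in }\Omega,\\
u=f&\text{on }\pa\Omega,
\end{cases}
\end{equation}
where $\cD(u)=\frac12(\nabla u+\nabla u^\top)$, and $f\in H^{1/2}(\pa\Omega)$ has zero total flux. The traction is $t(u,p)=(\mu\cD(u)-pI)n$, and the Cauchy data set is
\[
\mathcal C_\mu=\{(u|_{\pa\Omega},t(u,p)):(u,p)\text{ solves \eqref{stokes} for some }f\}.
\]
This set determines the dissipated power
\[
\cE_\mu(f)=\langle t(u,p),f\rangle=\int_\Omega\mu|\cD(u)|^2\dx .
\]
The inverse Stokes problem asks whether $\mathcal C_\mu$ determines $\mu$. Our main result is the following.

\begin{theorem}\label{main}
Let $s>1$, and let $\mu_1,\mu_2\in C^{0,1}(\overline\Omega)\cap H^s(\Omega)$ be positive on $\overline\Omega$. If $\mathcal C_{\mu_1}=\mathcal C_{\mu_2}$, or merely $\cE_{\mu_1}=\cE_{\mu_2}$, then $\mu_1=\mu_2$ in $\Omega$.
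\end{theorem}

It has the following consequence for discontinuous viscosities.

\begin{theorem}\label{inclusion}
Let $\pa\Omega$ be connected, let $\Gamma\subset\pa\Omega$ be nonempty and open, and let $s>1$. For $j=1,2$, let $D_j\Subset\Omega$ be an open set with Lipschitz boundary such that $\Omega\setminus\overline{D_j}$ is connected. Suppose that $\mu_j$ equals a constant $\mu_{0,j}>0$ in $\Omega\setminus\overline{D_j}$, and equals a positive function $a_j\in C^{0,1}(\overline{D_j})\cap H^s(D_j)$ on $\overline{D_j}$, with $a_j\ne\mu_{0,j}$ at every point of $\pa D_j$. If $\cE_{\mu_1}(f)=\cE_{\mu_2}(f)$ for all $f$ supported in $\Gamma$, then $D_1=D_2$ and $\mu_1=\mu_2$.
\end{theorem}

\begin{remark}
There is no smallness assumption, and nothing is assumed about $\mu_1-\mu_2$ on the boundary. The class in Theorem \ref{main} contains $C^{1,\alpha}(\overline\Omega)$ for every $\alpha>0$. It also contains all Lipschitz functions whose gradient has bounded variation, so $\nabla\mu$ may jump across unknown surfaces. The hypothesis $s>1$ serves only to absorb the logarithms in Lemma \ref{average}. We do not settle the endpoint $s=1$, that is, the case of an arbitrary Lipschitz viscosity.
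\end{remark}

The model for this question is Calder\'on's conductivity problem \cite{Cal}, which Sylvester and Uhlmann \cite{SU} solved for smooth coefficients. Haberman and Tataru \cite{HT} reached $C^1$ conductivities, and Caro and Rogers \cite{CR} reached Lipschitz ones. Recent preprints treat $W^{1,n}$ conductivities \cite{CJLT} and certain H\"older classes \cite{MLiu}, and give a counterexample for bounded measurable conductivities \cite{OA1}.

For the Stokes system in three dimensions, Heck, Li and Wang \cite{HLW} proved uniqueness for $C^8$ viscosities that agree to first order on the boundary. Li and Wang \cite{LW} extended this to the Navier--Stokes equations, and G.~Liu \cite{GLiu} removed the boundary hypothesis. The planar problem was solved in \cite{IY,LUW}, in the latter paper for $C^3$ viscosities. Jia, Wu, Wu and Yang \cite{JWWY}, whose work is our starting point, considered discontinuous viscosities of the form in Theorem \ref{inclusion}. They pose the problem for Lipschitz $a_j$, but their uniqueness theorem needs $a_j\in C^8$, because its last step uses the smooth theory. For the closely related Lam\'e system, see \cite{ER} and the recent global results \cite{OA2,DD} for smooth coefficients.

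Low regularity is harder for the Stokes system than for the conductivity equation, because its complex characteristics are double. After conjugation by $e^{\tau a\cdot x}$, the inverse of the Laplacian gains a factor $\tau^{-1}$, while the inverse of the Stokes operator gains nothing. Second derivatives of $\mu$ therefore act at leading order. If $\mu$ is only Lipschitz, they form a perturbation whose norm can grow like $\tau$. Moreover, the limiting transport equation is a matrix Cauchy--Riemann system, and its coefficients are merely bounded.

We proceed in three steps. First, a cancellation in the pressure equation gives a Carleman estimate for the low frequencies of $\mu$, with a constant controlled by the Lipschitz norm. Second, we show that the remaining frequencies are large only on a space of dimension $o(\tau)$, on average over the phase. About $\tau$ independent incident waves are available, so this space can be avoided. Averaging over phases is due to Haberman and Tataru \cite{HT}, and its combination with convexified weights to Caro and Rogers \cite{CR}. The idea of restricting to a subspace of small codimension is due to Chen, Jiang, Liu and Tao \cite{CJLT}; we learned it from M.~Liu \cite{MLiu}, who also averages over the size of the phase. These four papers concern scalar equations. Third, we conjugate the two transport systems and apply Liouville's theorem in the null direction, an idea of Eskin \cite{Esk} that Eskin and Ralston \cite{ER} used in elasticity. That argument differentiates the conjugating matrix, which requires regularity across the characteristic planes. Lemma \ref{holo} proves the required holomorphy for bounded measurable coefficients.

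Section 2 contains the reduction to the whole space and the function spaces. Section 3 contains the estimates, the limiting integral identity and the holomorphy lemma. Theorems \ref{main} and \ref{inclusion} are proved in Sections 4 and 5.

\section{Preliminaries}

\subsection{Notations}
We write $B_r=\{x\in\R^3:|x|<r\}$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. The dot product and the pairing $\langle\cdot,\cdot\rangle$ are complex bilinear. The Fourier transform $\mathcal Fv=\hat v$ is unitary. We use the same symbols for spaces of scalar, vector and matrix fields. A \emph{$\mu$-solution} is the velocity of a weak solution of the first two equations of \eqref{stokes}. The existence of the pressure and Korn's inequality are used without comment.

The notation $A\lesssim B$ means $A\le CB$. Constants may depend on the two viscosities, but never on the parameters $T,\tau,a$ introduced below. We fix $\chi_0\in C_c^\infty(B_3)$ equal to $1$ near $\overline{B_2}$.

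\subsection{Reduction to the whole space}
The inequalities in the next lemma are the usual monotonicity inequalities; compare \cite{KSS}.

\begin{lemma}\label{mono}
Let $\mu_1,\mu_2\in L^\infty(\Omega)$ have positive lower bounds, and let $\cE_{\mu_1}=\cE_{\mu_2}$ on data supported in an open set $\Gamma\subset\pa\Omega$. Then every real $\mu_2$-solution $u$ with such data satisfies
\begin{equation}\label{monoineq}
\int_\Omega(\mu_1-\mu_2)|\cD(u)|^2\dx\ \ge\ 0\ \ge\ \int_\Omega\frac{\mu_2}{\mu_1}(\mu_1-\mu_2)|\cD(u)|^2\dx .
\end{equation}
If $\mu_1$ and $\mu_2$ are continuous at $x_0\in\Gamma$, then $\mu_1(x_0)=\mu_2(x_0)$.
\end{lemma}

\begin{proof}
Let $u_1$ be the $\mu_1$-solution with the same data $f$ as $u$. It minimizes $\int\mu_1|\cD(\cdot)|^2$ among solenoidal fields with trace $f$, which gives the first inequality. For the second, expand $\int\mu_1|\cD(u_1)-\mu_2\mu_1^{-1}\cD(u)|^2\ge0$ and use $\int\mu_2\cD(u):\cD(u_1)=\cE_{\mu_2}(f)$.

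Choose $\mu_2$-solutions $u_k$ with $\|u_k\|_{H^1}=1$ whose data have supports shrinking to $x_0$. Their pressures $p_k$, normalized to have mean zero, are bounded in $L^2$. Every weak limit of $u_k$ is a solution with zero trace. Hence $u_k\to0$ in $L^2$, and Korn's inequality gives $\liminf\|\cD(u_k)\|_{L^2}>0$. If $\chi$ is smooth and vanishes near $x_0$, then $\chi^2u_k\in H^1_0(\Omega)$ for large $k$, and
\[
\int_\Omega\mu_2\chi^2|\cD(u_k)|^2\dx=-\int_\Omega(\mu_2\cD(u_k)-p_kI):(u_k\otimes\nabla\chi^2)\dx\longrightarrow0 .
\]
Thus the strain concentrates at $x_0$, and \eqref{monoineq} gives $\mu_1(x_0)=\mu_2(x_0)$.
\end{proof}

Let $\mu=e^{2h}$ be Lipschitz and put $b=\nabla h$. For solenoidal $u\in H^1$,
\[
-2\dive(\mu\cD(u))=-\dive(\mu\nabla u)+(\nabla^2\mu)u-\nabla(u\cdot\nabla\mu).
\]
Here and below, the product of a derivative of a bounded function $c$ with $v\in H^1$ means $(\pa_ic)v=\pa_i(cv)-c\,\pa_iv\in H^{-1}$. Substitute
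\[
w=e^hu,\qquad q=e^{-h}(2p-u\cdot\nabla\mu).
\]
The Stokes equations are then equivalent to $\cL(w,q)=0$, where
\begin{equation}\label{L}
\begin{split}
\cL(w,q)&=\big(-\Delta w+H(h)w+Q(b)w+\nabla q+bq,\ -\dive w+b\cdot w\big),\\
H(h)&=(\Delta h)I+2\nabla^2h,\qquad Q(b)=|b|^2I+4b\otimes b .
\end{split}
\end{equation}
The operator $\cL$ is formally symmetric for the bilinear pairing.

Until the end of Section 4 we assume the hypotheses of Theorem \ref{main}. We may take $s=1+\eps$ with $0<\eps<\frac12$.

\begin{lemma}\label{transfer}
After a dilation, $\overline\Omega\subset B_1$ and there are real functions $h_1,h_2\in C^{0,1}(\R^3)\cap H^{1+\eps}(\R^3)$, supported in $B_1$, such that $\mu_j=e^{2h_j}$ in $\Omega$ and $h_1=h_2$ outside $\Omega$. The corresponding operators $\cL_j$ have the following property. If $U\in H^1(B_2)\times L^2(B_2)$ and $\cL_1U=0$ in $B_2$, then there is $Z\in H^1\times L^2$, supported in $\overline{B_1}$ and linear in $U$, with $\cL_2(U+Z)=0$ in $B_2$.
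\end{lemma}

\begin{proof}
The functions $\frac12\log\mu_j$ belong to $C^{0,1}(\overline\Omega)\cap H^{1+\eps}(\Omega)$. Extend the first by Stein's operator \cite{Stein} and a cutoff. By Lemma \ref{mono}, their difference vanishes on $\pa\Omega$, so its extension by zero is Lipschitz. The gradient of this extension lies in $H^\eps(\R^3)$, because extension by zero preserves $H^\eps$ for $\eps<\frac12$ \cite{Gri}. This gives $h_1$ and $h_2$.

Let $(u_1,p_1)$ be the Stokes solution corresponding to $U$. Inside $\Omega$, replace $u_1$ by the $\mu_2$-solution with the same trace, and call the resulting field on $B_2$ $u_2$. Polarizing $\cE_{\mu_1}=\cE_{\mu_2}$, we get
\[
\int_\Omega\mu_1\cD(u_1):\cD(\phi)\dx=\int_\Omega\mu_2\cD(u_2):\cD(\phi)\dx
\]
for every solenoidal $\phi\in H^1(\Omega)$. Hence $u_2$ is an $e^{2h_2}$-solution in $B_2$. Normalize its pressure to agree with $p_1$ on the connected set $B_2\setminus\overline{B_1}$, and transform back.
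\end{proof}

We write $b_j=\nabla h_j$ and $\cV=\cL_2-\cL_1$. The operator $\cV$ is multiplication by a symmetric matrix of distributions supported in $B_1$.

\subsection{Weighted spaces}
Let $T$ be large, $\tau\in[T,2T]$ and $a\in\mathbb S^2$. Put
\[
d(\xi)=\big(1+(a\cdot\xi)^2+(|\xi|-\tau)^2\big)^{1/2},\qquad \ell(\xi)=(\tau^2+|\xi|^2)^{1/2}.
\]
For a product $m$ of powers of $d$ and $\ell$, define
\[
\|v\|_{[m]}=\|m\,\mathcal F(e^{-\tau a\cdot x}v)\|_{L^2}.
\]
The symbol of $e^{-\tau a\cdot x}\Delta e^{\tau a\cdot x}$ is $\sigma=\tau^2-|\xi|^2+2i\tau a\cdot\xi$. We have $1\le d\lesssim\ell$, and $|\sigma|^2+\ell^2$ is comparable to $\ell^2d^2$. Therefore
\begin{equation}\label{basic}
\|\nabla v\|_{[m/\ell]}\lesssim\|v\|_{[m]},\qquad \|\Delta v\|_{[m/(\ell d)]}\lesssim\|v\|_{[m]} .
\end{equation}
Since $d$ and $\ell$ are uniformly Lipschitz and at least $1$, we have $m(\xi+k)\lesssim m(\xi)\langle k\rangle^{N}$ for some $N=N(m)$. Hence multiplication by a function in $C_c^\infty$ is bounded for each of these norms, uniformly in $a$ and $\tau$.

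Let $X_a$ and $Y_a$ be the Hilbert spaces with norms
\[
\|(w,q)\|_{X_a}^2=\|w\|_{[d]}^2+\|q\|_{[1]}^2,\qquad
\|(f,f_0)\|_{Y_a}^2=\|f\|_{[1/d]}^2+\|f_0\|_{[1]}^2 .
\]
Elements of $X_a$ are locally in $H^1\times L^2$. Since $d$ is even in both $\xi$ and $a$, the bilinear pairing identifies $X_a$ with the dual of $Y_{-a}$.

Let $h_j^\flat$ be the convolution of $h_j$ with a fixed compactly supported mollifier at scale $T^{-1/4}$, and let $b_j^\flat=\nabla h_j^\flat$. For large $T$, the function $h_j^\flat$ is supported in $B_1$, and
\begin{equation}\label{flat}
|\nabla h_j^\flat|\lesssim1,\qquad|\nabla^2h_j^\flat|\lesssim T^{1/4},\qquad|\nabla^3h_j^\flat|\lesssim T^{1/2}.
\end{equation}
We split
\[
\cL_j=\cL_j^\flat+\cS_j,\qquad \cS_j(w,q)=\big(H(h_j-h_j^\flat)w,\,0\big).
\]
Thus $\cL_j^\flat$ is obtained from \eqref{L} by smoothing the term $H(h_j)$ only.

\section{Some crucial lemmas}

\subsection{A Carleman estimate}
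For $K\ge1$, put
\[
\varphi=-\tau a\cdot x+\tfrac K2(a\cdot x)^2,\qquad |v|_{[m]}=\|m\,\mathcal F(e^\varphi v)\|_{L^2}.
\]
On distributions supported in $\overline{B_3}$, the norms $|\cdot|_{[m]}$ and $\|\cdot\|_{[m]}$ are equivalent up to a constant $C_K$. In this subsection, the constants implicit in $\lesssim$ do not depend on $K$. The first lemma is a variant of standard estimates for convexified weights \cite{ST,CR}; the factorization in its proof is also used in \cite{MLiu}.

\begin{lemma}\label{laplace}
Let $\tau\ge6K$.

\noindent{\rm(i)} If $v\in H^1$ is supported in $\overline{B_3}$, then $K^{1/2}|v|_{[1]}+K^{-1/2}|v|_{[d]}\lesssim|\Delta v|_{[1/\ell]}$.

\noindent{\rm(ii)} If $v\in L^2$ and $\Delta v=F_1+F_2$, with $v,F_1,F_2$ supported in $\overline{B_2}$, then
\[
|v|_{[1]}\lesssim C_K\|F_1\|_{[1/(\ell d)]}+K^{-1/2}|F_2|_{[1/\ell]}.
\]
\end{lemma}

\begin{proof}
(i) Rotate so that $-a\cdot x=x_1$. Then $\varphi'=\tau+Kx_1$. Let $\rho=(-\pa_2^2-\pa_3^2)^{1/2}$, $\tilde v=e^\varphi v$ and $v_1=(\pa_1-\varphi'+\rho)\tilde v$. Integration by parts in $x_1$ gives
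\[
\|v_1\|_{L^2}^2=\|\pa_1\tilde v\|_{L^2}^2+\|(\rho-\varphi')\tilde v\|_{L^2}^2+K\|\tilde v\|_{L^2}^2 .
\]
With $\xi'=(\xi_2,\xi_3)$ we have $d\lesssim1+|\xi_1|+||\xi'|-\tau|$. Also $|\varphi'-\tau|\le3K$ on the support. So the left side of (i) is $\lesssim\|v_1\|_{L^2}$. On the other hand,
\[
e^\varphi\Delta v=(\pa_1-\tau-\rho)v_1-Kx_1v_1 .
\]
The symbol of $\pa_1-\tau-\rho$ has modulus at least $\ell$, and $v_1$ is supported in $|x_1|\le3$. Hence $|\Delta v|_{[1/\ell]}\ge(1-3K/\tau)\|v_1\|_{L^2}$.

(ii) Define $y$ by $\mathcal F(e^{-\tau a\cdot x}y)=\bar\sigma(|\sigma|^2+\ell^2)^{-1}\mathcal F(e^{-\tau a\cdot x}F_1)$. Then
\[
\|y\|_{[1]}+\|\Delta y-F_1\|_{[1/\ell]}\lesssim\|F_1\|_{[1/(\ell d)]},
\]
and
\[
\Delta(v-\chi_0y)=F_2-\chi_0(\Delta y-F_1)-2\dive(y\nabla\chi_0)+y\Delta\chi_0 .
\]
The right side lies in $H^{-1}$, so $v-\chi_0y\in H^1$. Apply (i) to this function.
\end{proof}

The term $H(h_j^\flat)$ is not bounded uniformly in $T$. We control it through the following identity, valid for smooth $h$ with $b=\nabla h$:
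\begin{equation}\label{null}
\dive(H(h)w)=\Delta(b\cdot w)-b\cdot\Delta w+(\Delta h)\dive w+2\nabla\Delta h\cdot w .
\end{equation}
It follows by expanding both sides. To use it, we measure sources in the weaker norm
\[
\|f\|_*=\|f\|_{[1/\ell]}+\|\dive f\|_{[1/(\ell d)]}\lesssim\|f\|_{[1/d]} .
\]

\begin{lemma}\label{carleman}
For large $T$ and $j=1,2$, the following hold.

\noindent{\rm(i)} If $w\in H^1$ is supported in $\overline{B_2}$, then $\|H(h_j^\flat)w\|_*\le C(\|w\|_{[d]}+\|\dive w\|_{[1]})$.

\noindent{\rm(ii)} If $W\in H^1\times L^2$ is supported in $\overline{B_2}$ and $\cL_j^\flat W=(f,f_0)$, then
\[
\|W\|_{X_a}\le C(\|f\|_*+\|f_0\|_{[1]}).
\]

\noindent{\rm(iii)} There is a linear map $\mathcal G_j:Y_a\to X_a$ of norm at most $C$ such that $\cL_j^\flat\mathcal G_jF=F$ in $B_2$.
\end{lemma}

\begin{proof}
We omit the index $j$. By \eqref{flat}, multiplication by $b^\flat$ is uniformly bounded for the norm $\tau\|v\|_{L^2}+\|\nabla v\|_{L^2}$. By duality it is uniformly bounded for $\|\cdot\|_{[1/\ell]}$ and $|\cdot|_{[1/\ell]}$. Part (i) now follows from \eqref{null}, \eqref{basic}, \eqref{flat} and $\ell\ge T$.

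For (ii), write $W=(w,q)$, and put
\[
\varrho=\|f\|_*+\|f_0\|_{[1]},\qquad \nu=|\Delta w|_{[1/\ell]}.
\]
Lemma \ref{laplace}(i) gives $|w|_{[1]}\lesssim K^{-1/2}\nu$. The equations read
\begin{equation}\label{two}
\Delta w=\nabla q+bq+H(h^\flat)w+Q(b)w-f,\qquad\dive w=b\cdot w-f_0 .
\end{equation}
Since $|\nabla\varphi|\le2\tau$ on $B_3$, we have $|\nabla v|_{[1/\ell]}\lesssim|v|_{[1]}$ for $v$ supported there. The first equation therefore yields
\begin{equation}\label{nu}
\nu\lesssim|q|_{[1]}+K^{-1/2}\nu+C_K\varrho .
\end{equation}
Now take its divergence and use \eqref{null}. The function $\tilde q=q+b^\flat\cdot w-\dive w$ satisfies $\Delta\tilde q=\dive f+F_2$, where
\[
F_2=-\dive(bq+Q(b)w)+b^\flat\cdot\Delta w-(\Delta h^\flat)\dive w-2\nabla\Delta h^\flat\cdot w .
\]
By \eqref{flat} and \eqref{two}, $|F_2|_{[1/\ell]}\lesssim|q|_{[1]}+\nu+C_K\varrho$. Lemma \ref{laplace}(ii) then gives
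\[
|q|_{[1]}\lesssim|\tilde q|_{[1]}+|w|_{[1]}+C_K\varrho\lesssim K^{-1/2}(|q|_{[1]}+\nu)+C_K\varrho .
\]
Combine this with \eqref{nu} and fix $K$ large. We obtain $|q|_{[1]}+\nu\le C\varrho$. Lemma \ref{laplace}(i) bounds $\|w\|_{[d]}$ by $C\nu$, which proves (ii).

For (iii), apply (ii) with $-a$ in place of $a$. For $W\in C_c^\infty(B_2)$,
\[
|\langle F,W\rangle|\le C\|F\|_{Y_a}\|\cL^\flat W\|_{Y_{-a}}.
\]
Extend the functional $\cL^\flat W\mapsto\langle F,W\rangle$ by continuity, and then by zero on the orthogonal complement in $Y_{-a}$. The element of $X_a$ representing it is $\mathcal GF$.
\end{proof}

\subsection{Two averaging estimates}
Let $O=(e_1,e_2,e_3)\in SO(3)$ be an orthonormal frame, and put
\[
\theta=e_1+ie_2,\qquad\pa_\theta=\theta\cdot\nabla .
\]
Then $\theta\cdot\theta=\theta\cdot e_3=0$ and $\theta\cdot\bar\theta=2$. The symbol $\E$ denotes the average over $O$, with normalized Haar measure, and over $\tau\in[T,2T]$. In such averages $a=e_1$, except that fields carrying the factor $e^{-\tau\theta\cdot x}$ are measured with $a=-e_1$.

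A \emph{smooth amplitude} is a function $A(O,x)$ on $SO(3)\times B_3$ which is measurable in $O$ and smooth in $x$, and each of whose $x$-derivatives is bounded on $SO(3)\times B_3$.

\begin{lemma}\label{average}
{\rm(i)} For a smooth amplitude $A$ and $\kappa\in H^{\eps-1}(\R^3)$,
\[
\E\,\|\kappa\chi_0Ae^{\pm\tau\theta\cdot x}\|_{[1/d]}^2\le C_A\|\kappa\|_{H^{\eps-1}}^2 .
\]
{\rm(ii)} The operator $\cS_j:X_a\to Y_a$ is the sum of an operator of norm $\lesssim T^{-1}$ and a Hilbert--Schmidt operator $\cS_j'$ with
\[
\E\,\|\cS_j'\|_{HS}^2\lesssim T^{1-\eps/2}\log^2T .
\]
\end{lemma}

\begin{proof}
(i) Multiplication by $\chi_0A$ is uniformly bounded and $d$ is even. It therefore suffices to prove
\[
\E\,d(\tau e_2+k)^{-2}\lesssim\langle k\rangle^{-2}\log(2+|k|).
\]
For $|k|\ge10T$ we have $d(\tau e_2+k)\gtrsim|k|$. For $|k|\le10T$ we show that the event $d(\tau e_2+k)\le t$ has probability $\lesssim t^2/|k|^2$ when $1\le t\le|k|/100$. Summation over dyadic $t$ then gives the bound.

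Put $k_i=k\cdot e_i$. The point $(k_1,k_2,k_3)$ is uniformly distributed on the sphere of radius $|k|$. Since $|\tau e_2+k|^2-\tau^2=2\tau k_2+|k|^2$, the event implies
\[
|k_1|\le t,\qquad\Big|k_2+\frac{|k|^2}{2\tau}\Big|\le7t .
\]
If $|k|\le T$, this rectangle lies in the disc of radius $\frac23|k|$, where the density of $(k_1,k_2)$ is $\lesssim|k|^{-2}$. If $T\le|k|\le10T$, the first condition has probability $t/|k|$, and for each $O$ the second confines $\tau$ to a set of length $\lesssim t$. In both cases the probability is $\lesssim t^2/|k|^2$.

(ii) After the natural isometries, $\cS_j$ is the operator on $L^2$ whose Fourier kernel is a constant multiple of
\[
d(\xi)^{-1}\,\widehat{H(\tilde h)}(\xi-\eta)\,d(\eta)^{-1},\qquad\tilde h=h_j-h_j^\flat .
\]
The part of the kernel with $|\xi|,|\eta|>10T$ gives an operator of norm $\lesssim T^{-1}$. Indeed, $d(\xi)\gtrsim|\xi|$ there, and
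\[
|\langle H(\tilde h)v,v'\rangle|\lesssim\|\nabla\tilde h\|_{L^\infty}\big(\|\nabla v\|_{L^2}\|v'\|_{L^2}+\|v\|_{L^2}\|\nabla v'\|_{L^2}\big).
\]
Let $\cS_j'$ be the remaining part. Then
\[
\|\cS_j'\|_{HS}^2\lesssim\int|k|^4|\mathcal F\tilde h(k)|^2I(k)\,\mathrm dk,\qquad
I(k)=\int_{|\xi|\le10T}\frac{\mathrm d\xi}{d(\xi)^2d(\xi+k)^2}.
\]
Since $\|\nabla\tilde h\|_{L^2}^2\lesssim T^{-\eps/2}$, it remains to prove
\begin{equation}\label{Ik}
\E\,I(k)\lesssim|k|^{-2}\,T\log^2T .
\end{equation}
For $1\le t\lesssim T$, the set $\{d\le t\}$ has volume $\lesssim Tt^2$. This proves \eqref{Ik} for $|k|\ge20T$, since then $d(\xi+k)\gtrsim|k|$.

Let $|k|\le20T$. Fix $|\xi|\le10T$ and dyadic numbers $1\le t,t'\lesssim T$, and consider the event $d(\xi)\le t$, $d(\xi+k)\le t'$. It confines $\tau$ to a set of probability at most $2\min(t,t')/T$. It also requires $|a\cdot\xi|\le t$ and $|a\cdot(\xi+k)|\le t'$. The segments joining $0$ to such $a$ lie in
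\[
\{y\in\R^3:|y|\le1,\ |y\cdot\xi|\le t,\ |y\cdot(\xi+k)|\le t'\},
\]
a set of volume at most $8tt'/|\xi\times k|$. So these $a$ have probability $\lesssim tt'/|\xi\times k|$. Finally, the event is empty unless $||\xi|-|\xi+k||\le2\max(t,t')$. This places $\xi$ in a slab orthogonal to $k$ of width $\lesssim T\max(t,t')/|k|$. The integral of $|\xi\times k|^{-1}$ over a section of $\{|\xi|\le10T\}$ orthogonal to $k$ is $\lesssim T/|k|$. Hence the probability of the event, integrated in $\xi$, is at most a constant times
\[
\frac{\min(t,t')}{T}\cdot tt'\cdot\frac{T\max(t,t')}{|k|}\cdot\frac{T}{|k|}=\frac{T(tt')^2}{|k|^2}.
\]
Divide by $(tt')^2$ and sum over the $O(\log^2T)$ pairs $(t,t')$. This gives \eqref{Ik}.
\end{proof}

\subsection{Solutions on a subspace of small codimension}
For a finite family $W=(W_m)_{m=1}^J$ in a Hilbert space, write $[W]=(\sum_m\|W_m\|^2)^{1/2}$. For $c\in\C^J$, write $W_c=\sum_mc_mW_m$.

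\begin{lemma}\label{codim}
For large $T$ there is a measurable function $r(a,\tau)\ge0$, with $\E\,r=o(T)$, which has the following property. Let $W_m\in X_a$ and $V_m\in X_{-a}$, $1\le m\le J$, be smooth and compactly supported. Let $F_m\in Y_a$ and $G_m\in Y_{-a}$ satisfy
\[
\cL_1W_m=F_m,\qquad\cL_2V_m=G_m\qquad\text{in }B_2 .
\]
Suppose that $\|W_c\|_{X_a}\le\beta|c|$ for all $c\in\C^J$. Then
\begin{equation}\label{codimineq}
\Big|\sum_m\langle\cV W_m,V_m\rangle\Big|\le\big(\beta r^{1/2}+C[F]\big)[\cV V]+C\big([W]+[F]+[(\cS_2-\cS_1)W]\big)[G].
\end{equation}
Here $\cV V_m$ is measured in $Y_{-a}$, and $(\cS_2-\cS_1)W_m$ in $Y_a$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$, small in terms of the constants in Lemma \ref{carleman}. Let $\Pi_j$ be the orthogonal projection in $X_a$ onto the span of the singular vectors of $\cS_j'$ with singular values larger than $\gamma$. For large $T$,
\[
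\|\cS_j(I-\Pi_j)\|\le2\gamma,\qquad\operatorname{rank}\Pi_j\le\gamma^{-2}\|\cS_j'\|_{HS}^2 .
\]
Put $r=2\gamma^{-2}(\|\cS_1'\|_{HS}^2+\|\cS_2'\|_{HS}^2)$. Lemma \ref{average}(ii) gives $\E\,r=o(T)$.

For each $c\in\C^J$, a Neumann series solves
\[
R_c=-\mathcal G_1\big(F_c+\cS_1(I-\Pi_1)R_c\big).
\]
The solution is linear in $c$, and
\begin{equation}\label{R}
\|R_c\|_{X_a}\lesssim\|F_c\|_{Y_a}.
\end{equation}
The field $U_c=W_c+R_c$ satisfies $\cL_1U_c=\cS_1\Pi_1R_c$ in $B_2$. Restrict $c$ by the conditions $\Pi_1R_c=\Pi_2R_c=0$. Then $U_c$ is an exact solution, and Lemma \ref{transfer} gives $Z_c$, supported in $\overline{B_1}$ and linear in $c$, with
\begin{equation}\label{Zeq}
\cL_2Z_c=-\cV U_c\quad\text{in }\R^3 .
\end{equation}
Impose also $\Pi_2Z_c=0$. The three conditions define a subspace $\mathcal N\subset\C^J$ of codimension at most $r$.

For $c\in\mathcal N$, write \eqref{Zeq} as
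\[
\cL_2^\flat Z_c=-\cS_2Z_c-(\cS_2-\cS_1)R_c-(\cS_2-\cS_1)W_c-(\cL_2^\flat-\cL_1^\flat)U_c
\]
and apply Lemma \ref{carleman}(ii). The first term on the right has $Y_a$-norm at most $2\gamma\|Z_c\|_{X_a}$ and is absorbed. The second has norm at most $4\gamma\|R_c\|_{X_a}$. In the last term we may multiply $U_c=(w,q)$ by a cutoff $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Since $\dive(\chi w)=(\nabla\chi+\chi b_1)\cdot w$, Lemma \ref{carleman}(i) bounds the contribution of $H(h_2^\flat-h_1^\flat)\chi w$ by $C\|U_c\|_{X_a}$. The other coefficients of $\cL_2^\flat-\cL_1^\flat$ are bounded. Consequently
\begin{equation}\label{Z}
\|Z_c\|_{X_a}\lesssim\|W_c\|_{X_a}+\|F_c\|_{Y_a}+\|(\cS_2-\cS_1)W_c\|_{Y_a}.
\end{equation}

Let $P$ be the orthogonal projection of $\C^J$ onto $\mathcal N$, and let $c(m)$ be its $m$th column. By \eqref{Zeq} and the symmetry of $\cL_2$ and $\cV$,
\[
\langle\cV W_m,V_m\rangle=\langle W_m-W_{c(m)}-R_{c(m)},\cV V_m\rangle-\langle Z_{c(m)},G_m\rangle .
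\]
We have $\sum_m\|W_m-W_{c(m)}\|_{X_a}^2\le\beta^2\|I-P\|_{HS}^2\le\beta^2r$. Composition with $P$ does not increase a Hilbert--Schmidt norm, so $\sum_m\|F_{c(m)}\|_{Y_a}^2\le[F]^2$. The same holds for the other families in \eqref{Z}. Now \eqref{codimineq} follows from \eqref{R}, \eqref{Z} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The limiting integral identity}
Consider pairs $A=(g,\psi)$, where $g$ is a function of $(O,x)$ and $\psi$ is a smooth amplitude that depends on $x$ only through $e_3\cdot x$. Put
\[
w_A=g\theta+\psi e_3,\qquad\cT_jA=\pa_\theta^2g+(\theta\cdot b_j)(b_j\cdot w_A).
\]
In this subsection, $\|\cdot\|$ without a subscript is the norm of $L^2(SO(3)\times B_3)$, and
\[
\|A\|_{\rm tan}=\|g\|+\|e_1\cdot\nabla g\|+\|e_2\cdot\nabla g\|+\|\psi\| .
\]
This norm contains no derivative in the direction $e_3$.

\begin{lemma}\label{wkb}
Let $A=(g,\psi)$, where $g$ is a smooth amplitude. Let $j\in\{1,2\}$, $\eta>0$ and $\lambda=\pm\tau$. There are smooth amplitudes $w',q'$, independent of $\tau$, such that
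\[
W=\chi_0e^{\lambda\theta\cdot x}\big\{(w_A,2\pa_\theta g)+\lambda^{-1}(w',q')\big\}
\]
satisfies $\cL_jW=F$ in $B_2$, where
\[
\limsup_{T\to\infty}\big(\E\|F\|_{Y_{\pm e_1}}^2\big)^{1/2}\le C\|\cT_jA\|+\eta,\qquad
\limsup_{T\to\infty}\big(\E\|W\|_{X_{\pm e_1}}^2\big)^{1/2}\le C\|A\|_{\rm tan}.
\]
The constant $C$ does not depend on $A$ or $\eta$.
\end{lemma}

\begin{proof}
The second bound follows by dominated convergence, because
\[
d(\pm\tau e_2+k)\lesssim\langle k\rangle,\qquad d(\pm\tau e_2+k)^2\to1+(e_1\cdot k)^2+(e_2\cdot k)^2 .
\]
For the first bound, note that
\[
e^{-\lambda\theta\cdot x}\cL_je^{\lambda\theta\cdot x}=\cL_j+\lambda\mathcal M,\qquad
\mathcal M(w,q)=(-2\pa_\theta w+\theta q,\,-\theta\cdot w).
\]
Put $q_A=2\pa_\theta g$. Since $\pa_\theta\psi=0$, we have $\mathcal M(w_A,q_A)=0$.

Let $h^*$ be a mollification of $h_j$ at a fixed scale, to be chosen below. Define $b^*,\cL^*,\cT^*$ with $h^*$ in place of $h_j$, and write $\cL^*(w_A,q_A)=(f^*,f_0^*)$. Choose
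\[
w'=\tfrac12f_0^*\,\bar\theta+c\,e_3,\qquad 2\pa_\theta c=e_3\cdot f^*\ \text{ near }\supp\chi_0,\qquad q'=\tfrac12\bar\theta\cdot(2\pa_\theta w'-f^*).
\]
A smooth amplitude $c$ with this property is obtained by cutting off $e_3\cdot f^*$ and taking the Cauchy transform in the planes orthogonal to $e_3$. Near $\supp\chi_0$, the second entry of $\cL^*(w_A,q_A)+\mathcal M(w',q')$ vanishes, and its first entry has zero dot product with $e_3$ and with $\bar\theta$. To compute its dot product with $\theta$, we use
\begin{align*}
\theta\cdot f^*&=2(\pa_\theta b^*)\cdot w_A+4(\theta\cdot b^*)(b^*\cdot w_A)+2\pa_\theta^2g+2(\theta\cdot b^*)\pa_\theta g,\\
\pa_\theta f_0^*&=(\pa_\theta b^*)\cdot w_A+(\theta\cdot b^*)\pa_\theta g-\pa_\theta^2g .
\end{align*}
Thus $\theta\cdot f^*-2\pa_\theta f_0^*=4\cT^*A$. We may therefore take
\[
F=\chi_0e^{\lambda\theta\cdot x}\big\{(2(\cT^*A)\bar\theta,\,0)+(\cL_j-\cL^*)(w_A,q_A)+\lambda^{-1}\cL_j(w',q')\big\}.
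\]
By Lemma \ref{average}(i), the mean square norm of the last term tends to zero as $T\to\infty$. By the same lemma, the root mean square norm of the middle term is at most $C_A\|h_j-h^*\|_{H^{1+\eps}}$. That of the first term is at most
\[
C\|\cT^*A\|\le C\|\cT_jA\|+C_A\|b_j-b^*\|_{L^2}.
\]
It remains to choose $h^*$ close enough to $h_j$.
\end{proof}

We call $A=(g,\psi)$ a \emph{$j$-profile} if $g$ and $\psi$ are bounded and measurable on $SO(3)\times B_4$, the function $\psi$ is as above, and $\cT_jA=0$ in $B_4$, in the sense of distributions, for almost every $O$.

\begin{lemma}\label{identity}
Let $A_1=(g_1,\psi_1)$ be a $1$-profile and $A_2=(g_2,\psi_2)$ a $2$-profile. Then $\cI(A_1,A_2)=0$, where
\begin{multline}\label{I}
\cI(A_1,A_2)=\int_{SO(3)}\int_{B_1}\Big\{4\,w_{A_1}\cdot(b_2\otimes b_2-b_1\otimes b_1)w_{A_2}\\
+(|b_2|^2-|b_1|^2)\psi_1\psi_2+3(h_2-h_1)(e_3\cdot\nabla)^2(\psi_1\psi_2)\Big\}\dx\,\mathrm dO .
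\end{multline}
\end{lemma}

\begin{proof}
First let $g_1,g_2$ be arbitrary smooth amplitudes. We claim that
\begin{equation}\label{approxid}
|\cI(A_1,A_2)|\le C_{A_2}\|\cT_1A_1\|+C\big(\|A_1\|_{\rm tan}+\|\cT_1A_1\|\big)\|\cT_2A_2\|,
\end{equation}
where $C$ is independent of both pairs and $C_{A_2}$ is independent of $A_1$.

Fix $\eta>0$. Let $(W,F)$ be given by Lemma \ref{wkb} for $A_1$, $j=1$, $\lambda=\tau$. Let $(V,G)$ be given by it for $A_2$, $j=2$, $\lambda=-\tau$. The exponentials cancel in $\langle\cV W,V\rangle$. Put $h=h_2-h_1$ and $\pa_3=e_3\cdot\nabla$. Up to $O(\tau^{-1})$, the term $2\nabla^2h$ in $\cV$ contributes
\[
2\langle\pa_\theta^2h,g_1g_2\rangle+2\langle\pa_\theta\pa_3h,g_1\psi_2+\psi_1g_2\rangle+2\langle\pa_3^2h,\psi_1\psi_2\rangle,
\]
and the terms coupling $w$ with $q$ contribute
\[
2\langle\pa_\theta h,\pa_\theta(g_1g_2)\rangle+2\langle\pa_3h,\pa_\theta(g_1\psi_2+\psi_1g_2)\rangle .
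\]
Their sum is $2\langle\pa_3^2h,\psi_1\psi_2\rangle$. Since $w_{A_1}\cdot w_{A_2}=\psi_1\psi_2$, it follows that $\E\langle\cV W,V\rangle\to\cI(A_1,A_2)$ as $T\to\infty$.

Let $J=\lfloor T\rfloor$. Given $O$, let $O_m$ be the frame obtained by rotating $O$ about $e_1$ through the angle $2\pi m/J$. All these frames have the same first vector $a=e_1$, and each is Haar distributed. Let $W_m,F_m,V_m,G_m$ be the above fields at $(O_m,\tau)$. The points $\xi_m=\tau e_2(O_m)$ are at mutual distance at least $1$, and $d(\xi_m)=1$. Hence
\[
d(\xi)\,|\mathcal F(e^{-\tau a\cdot x}W_m)(\xi)|\le C_{A_1,\eta}\langle\xi-\xi_m\rangle^{-4},\qquad\sum_m\langle\xi-\xi_m\rangle^{-4}\lesssim1 .
\]
By the Cauchy--Schwarz inequality, $\|W_c\|_{X_a}\le\beta|c|$, with $\beta$ independent of $T$, $O$ and $\tau$.

Divide \eqref{codimineq} by $J$, average, and use the Cauchy--Schwarz inequality again. We have $\E\,r/J\to0$. Lemma \ref{average}(i) gives
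\[
\E\|(\cS_2-\cS_1)W\|_{Y_a}^2\to0,\qquad\limsup_{T\to\infty}\E\|\cV V\|_{Y_{-a}}^2\le C_{A_2},
\]
the first because $h_j^\flat\to h_j$ in $H^{1+\eps}$. The constant in the second bound does not depend on $\eta$, since the terms of order $\tau^{-1}$ disappear in the limit. Use Lemma \ref{wkb}, let $T\to\infty$, and then let $\eta\to0$. This proves \eqref{approxid}.

Now let $A_1,A_2$ be profiles. The operator $\pa_\theta^2$ is elliptic on each plane orthogonal to $e_3$, and $g_1$ and $\pa_\theta^2g_1$ are bounded. Interior regularity on these planes gives $\|A_1\|_{\rm tan}<\infty$. Mollify $g_j$ in $x$, keeping $\psi_j$ fixed, to obtain smooth pairs $A_j^n$. Mollification commutes with $\pa_\theta$. Therefore
\[
\|g_j^n-g_j\|\to0,\qquad\|\cT_jA_j^n\|\to0,\qquad\sup_n\|A_1^n\|_{\rm tan}<\infty .
\]
The form $\cI$ is continuous in $g_1,g_2\in L^2$. Apply \eqref{approxid} to $(A_1^n,A_2^{n'})$, and let first $n\to\infty$ and then $n'\to\infty$.
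\end{proof}

\subsection{A Cauchy--Riemann system with a holomorphic parameter}
Parametrize null vectors by
\[
\vartheta(z)=(1-z^2,\ i(1+z^2),\ 2z),\qquad z\in\C .
\]
If we differentiate an equation $\vartheta(z)\cdot\nabla v=\mathcal Av+F$ in $\bar z$, we obtain a homogeneous equation for $\pa_{\bar z}v$. A priori, however, $\pa_{\bar z}v$ is only of class $H^{-1}$ in $z$. We first gain half a derivative for $v$, and then prove uniqueness in $H^{-1/2}$.

\begin{lemma}\label{holo}
Let $\mathcal A(z,x)$ and $F(z,x)$ be matrix and vector valued polynomials in $z$ with coefficients in $L^\infty(\R^3)$. Let $v(z,x)$ be measurable and locally bounded, and let $v$ and $F$ vanish for $|x|>1$. Suppose that for almost every $z$,
\[
\vartheta(z)\cdot\nabla_xv=\mathcal Av+F\quad\text{in }\R^3 .
\]
Then $\pa_{\bar z}v=0$ in the sense of distributions.
\end{lemma}

\begin{proof}
The assertion is local in $z$, and the components of $\vartheta$ have no common zero. After permuting coordinates, we may work on a disc on whose closure $\vartheta_1\ne0$. Let $\zeta(z)$ and $\kappa(z)$ be smooth cutoffs supported in this disc, with $\kappa=1$ near $\supp\zeta$. For $K\ge1$ and $\varsigma\in\{-\frac12,0,\frac12\}$, let $\mathcal H^\varsigma$ be the space with norm
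\[
\|e^{K|x|^2/2}y\|_{L^2(\R^3_x;H^\varsigma(\C_z))}.
\]
We shall construct one operator $\mathcal R$, of norm at most $CK^{-1/2}$ on each of these three spaces, such that
\begin{equation}\label{left}
\mathcal R(\vartheta\cdot\nabla y)=\kappa y
\end{equation}
whenever $y$ has compact support and $y,\vartheta\cdot\nabla y\in\mathcal H^{-1/2}$. The constant $C$ does not depend on $K$.

Assume this for the moment. Multiplication by $\kappa\mathcal A$ is bounded on $\mathcal H^\varsigma$ independently of $K$. So for large $K$, the operator $\mathcal R\kappa\mathcal A$ is a contraction on all three spaces. The function $\zeta v\in\mathcal H^0$ satisfies
\[
\zeta v=\mathcal R\kappa\mathcal A(\zeta v)+\mathcal R(\zeta F),
\]
and $\zeta F\in\mathcal H^{1/2}$. The Neumann series shows that $\zeta v\in\mathcal H^{1/2}$. As $\zeta$ is arbitrary, $y=\zeta\pa_{\bar z}v$ belongs to $\mathcal H^{-1/2}$. The coefficients of the equation are polynomials in $z$, so $\vartheta\cdot\nabla y=\mathcal Ay$. Hence $y=\mathcal R\kappa\mathcal Ay$, and $y=0$.

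To construct $\mathcal R$, we need a multiplier estimate. Let $z_1,z_2\in\C$, put $\delta(z)=\min(1,|z-z_1|,|z-z_2|)$, and suppose that
\begin{equation}\label{mikhlin}
|m(z)|+\delta(z)|\nabla m(z)|\le1 .
\end{equation}
Splitting the integral at $|z-z'|=\delta(z)/2$, we find
\[
\int_\C\frac{|m(z)-m(z')|^2}{|z-z'|^3}\,\mathrm dz'\lesssim\frac1{\delta(z)},
\]
where $\mathrm dz'$ is area measure. The fractional Hardy inequality in the plane \cite{Her} states that $\int_\C|f|^2|z-z_i|^{-1}\,\mathrm dz\lesssim\|f\|_{H^{1/2}}^2$. Using the Gagliardo norm, we see that multiplication by $m$ is bounded on $H^{1/2}(\C)$ by an absolute constant. By duality the same holds on $H^{-1/2}(\C)$, and it is clear on $L^2(\C)$.

Let $\mathcal B$ be the Bargmann transform, rescaled by $K^{1/2}$ in $x$; see \cite[Chapter 1]{Fol}. It is a unitary map from $L^2(\R^3)$ onto the space of entire functions in $L^2(\C^3,\pi^{-3}e^{-|\alpha|^2}\mathrm d\alpha)$, and
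\[
\mathcal B(Kx_i-\pa_i)=\sqrt{2K}\,\alpha_i\mathcal B .
\]
We apply it in $x$, with values in $H^\varsigma(\C)$. If $\Phi=\mathcal B(e^{K|x|^2/2}y)$, then
\[
\mathcal B(e^{K|x|^2/2}\vartheta\cdot\nabla y)=-\sqrt{2K}\,(\vartheta\cdot\alpha)\Phi .
\]
We must therefore divide an entire function by $\vartheta(z)\cdot\alpha$. We avoid the zero of the divisor by using the mean value property on one of two circles.

Put $\iota=(1,0,0)$ and $\omega=\vartheta(z)\cdot\alpha/\vartheta_1(z)$. Let $\rho_3\in C_c^\infty(\{|\omega|<\frac52\})$ equal $1$ for $|\omega|\le\frac32$, and put $\rho_1=1-\rho_3$. With $\mathrm d\nu_r$ the normalized arc length on the circle $|t|=r$, define
\[
(\mathcal QG)(\alpha)=\sum_{r\in\{1,3\}}\int_{|t|=r}\frac{\kappa(z)\rho_r(\omega)}{\vartheta_1(z)(\omega+t)}\;G(\alpha+t\iota)\,e^{-t\bar\alpha_1}\,\mathrm d\nu_r(t).
\]
We have $\vartheta\cdot(\alpha+t\iota)=\vartheta_1(\omega+t)$, and $t\mapsto\Phi(\alpha+t\iota)e^{-t\bar\alpha_1}$ is entire. Hence $\mathcal Q((\vartheta\cdot\alpha)\Phi)=\kappa\Phi$.

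For $|t|=r$, the function $\rho_r(\omega)/(\omega+t)$ of $\omega$ is smooth and bounded, and its gradient is $O(1/|\omega|)$. Moreover, $\vartheta(z)\cdot\alpha$ is a polynomial in $z$ of degree at most two. If $z_1,z_2$ include its zeros, then $|\pa_z\omega/\omega|\lesssim1/\delta(z)$ on $\supp\kappa$. So the fraction in the definition of $\mathcal Q$ is smooth in $z$ and satisfies \eqref{mikhlin}, up to a constant independent of $\alpha$ and $t$. The map $G\mapsto G(\alpha+t\iota)e^{-t\bar\alpha_1}$ has norm $e^{|t|^2/2}$ in $L^2(e^{-|\alpha|^2}\mathrm d\alpha)$. It follows that $\mathcal Q$ is bounded on $L^2(e^{-|\alpha|^2}\mathrm d\alpha;H^\varsigma)$. The operator
\[
\mathcal R=-(2K)^{-1/2}e^{-K|x|^2/2}\,\mathcal B^*\mathcal Q\,\mathcal B\,e^{K|x|^2/2}
\]
has the required norm and satisfies \eqref{left}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We now study the identity of Lemma \ref{identity} on the planes $\Sigma(O,t)=\{x:e_3\cdot x=t\}$. On such a plane, $y=\theta\cdot x$ is a complex coordinate and $\pa_\theta=2\pa_{\bar y}$. Fix bounded Borel representatives of $b_1,b_2$ that vanish outside $B_1$, and put
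\[
v_j=(\theta\cdot b_j)^2,\qquad L_j=\pa_\theta^2+v_j .
\]
On the disc $\mathbb D=\{|y|<4\}$, with area measure $\mathrm dy'$, define
\[
\mathcal Kf(y)=\frac1{2\pi}\int_{\mathbb D}\frac{e^{K\overline{y'}(y-y')}}{y-y'}f(y')\,\mathrm dy',\qquad
\mathcal K'f(y)=\frac1{2\pi}\int_{\mathbb D}\frac{e^{K\bar y(y'-y)}}{y-y'}f(y')\,\mathrm dy' .
\]
Then $\pa_\theta\mathcal Kf=f$, and $\mathcal K'\pa_\theta f=f$ when $f$ has compact support in $\mathbb D$. The kernels of $e^{-K|y|^2/2}\mathcal Ke^{K|y|^2/2}$ and $e^{K|y|^2/2}\mathcal K'e^{-K|y|^2/2}$ both have modulus
\[
\frac{e^{-K|y-y'|^2/2}}{2\pi|y-y'|}.
\]
So these two operators have norm $O(K^{-1/2})$ on $L^2$ and on $L^\infty$. Fix $K$ large. The Neumann series
\[
S_j=(I+\mathcal K^2v_j)^{-1}\mathcal K^2
\]
then defines a right inverse of $L_j$. It is bounded on $L^2(\mathbb D)$ and $L^\infty(\mathbb D)$ uniformly in $(O,t)$, and it preserves measurability in these parameters. We finish the proof by four claims.

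\medskip
\noindent{\bf Claim 1.} {\it For almost every $(O,t)$,
\begin{equation}\label{orth}
\int_{\Sigma(O,t)}(v_1-v_2)g_1g_2\,\mathrm dy=0
\end{equation}
whenever $g_j\in H^2_{\rm loc}(\Sigma(O,t))$ and $L_jg_j=0$.}

Let $\gamma_1,\gamma_2$ be polynomials in $y,\bar y$ with Gaussian rational coefficients, and put $g_j=\gamma_j-S_jL_j\gamma_j$ on each plane. For any bounded measurable function $\alpha(O,t)$, the pair $(\alpha g_1,0)$ is a $1$-profile, and $(g_2,0)$ is a $2$-profile. Lemma \ref{identity} gives \eqref{orth} for these $g_1,g_2$ and almost every $(O,t)$. There are only countably many choices of $\gamma_1,\gamma_2$, so one null set serves for all of them.

On any remaining plane, let $g_j$ be an arbitrary solution, and approximate it in $H^2(\mathbb D)$ by such polynomials $\gamma_j^n$. Then $L_j\gamma_j^n\to0$ in $L^2(\mathbb D)$, so $\gamma_j^n-S_jL_j\gamma_j^n\to g_j$ in $L^2(\mathbb D)$. This proves the claim.

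\medskip
\noindent{\bf Claim 2.} {\it On every plane for which Claim 1 holds, there is a continuous $2\times2$ matrix $M$, equal to $I$ outside $B_1$, such that
\begin{equation}\label{M}
\pa_\theta M=N_2M-MN_1,\qquad N_j=\begin{pmatrix}0&1\\-v_j&0\end{pmatrix}.
\end{equation}
It is bounded uniformly in $(O,t)$ and is given by a Borel function of $(O,x)$.}

On small discs, a contraction argument with the Cauchy transform gives invertible solutions of $\pa_\theta\Psi=N_j\Psi$ that lie in $W^{1,p}$ for all $p<\infty$. Two such solutions differ by a holomorphic factor on the right. Every holomorphic vector bundle on $\C$ is trivial \cite[Theorem 30.4]{For}. Hence there is an invertible solution $\Psi_j\in W^{1,p}_{\rm loc}$ on the whole plane.

The entries of the first row of $\Psi_j$ solve $L_jg=0$. Since $N_2$ has trace zero, $\det\Psi_2$ is holomorphic. So the entries of the second column of $\Psi_2^{-1}$ solve $L_2g=0$. It follows that every entry of
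\[
\Theta=\Psi_2^{-1}(N_2-N_1)\Psi_1
\]
has the form $(v_1-v_2)g_1g_2$. Multiplication by $y^k$ preserves solutions, so Claim 1 gives $\int\Theta y^k\,\mathrm dy=0$ for all $k\ge0$. The Cauchy transform $\Phi=(2\pi y)^{-1}*\Theta$ therefore vanishes outside the disc $\Sigma(O,t)\cap B_1$, and $\pa_\theta\Phi=\Theta$. Direct differentiation shows that
\[
M=I+\Psi_2\Phi\Psi_1^{-1}
\]
solves \eqref{M}. Finally, $M_0=M-I$ satisfies
\[
M_0=\mathcal K'(N_2M_0-M_0N_1)+\mathcal K'(N_2-N_1).
\]
For large $K$, it is thus the sum of a Neumann series that converges uniformly in $(O,t)$. This gives the bound and the measurability.

\medskip
\noindent{\bf Claim 3.} {\it $b_1\otimes b_1=b_2\otimes b_2$ almost everywhere.}

Write $\vartheta(z)=\lambda\theta$ with $\lambda=1+|z|^2$. This defines a frame $O(z)$ whose third vector is
\[
\lambda^{-1}(-2\operatorname{Re}z,\,-2\operatorname{Im}z,\,1-|z|^2).
\]
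The property in Claim 1 is unchanged when $\theta$ is multiplied by a unimodular constant, so it depends only on $(e_3,t)$. Hence it holds for $(O(z),t)$ for almost every $(z,t)$. Let $M$ be the matrix of Claim 2 for $O(z)$, and put
\[
\tilde M(z,x)=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}M\begin{pmatrix}1&0\\0&\lambda^{-1}\end{pmatrix},\qquad
\tilde N_j=\begin{pmatrix}0&1\\-(\vartheta(z)\cdot b_j)^2&0\end{pmatrix}.
\]
Then $\vartheta(z)\cdot\nabla\tilde M=\tilde N_2\tilde M-\tilde M\tilde N_1$ in $\R^3$ for almost every $z$. Lemma \ref{holo} applies to $\tilde M-I$, which is therefore an entire function of $z$ with values in $L^2(\R^3)$. Its entry $\tilde M_{12}=\lambda^{-1}M_{12}$ tends to zero as $|z|\to\infty$. By Liouville's theorem, $M_{12}=0$ for almost every $(z,x)$.

Equation \eqref{M} now reads
\[
M_{22}=M_{11},\qquad\pa_\theta M_{11}=M_{21},\qquad\pa_\theta M_{22}=-M_{21},\qquad\pa_\theta M_{21}=v_1M_{22}-v_2M_{11}.
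\]
The first three equations give $M_{21}=0$ and $\pa_\theta M_{11}=0$. As $M_{11}=1$ outside $B_1$, we get $M=I$. The last equation then gives $v_1=v_2$. Thus, for almost every $x$, the product of the polynomials $\vartheta(z)\cdot(b_1-b_2)$ and $\vartheta(z)\cdot(b_1+b_2)$ is identically zero. The components of $\vartheta$ are linearly independent polynomials, so $b_1(x)=\pm b_2(x)$. This proves the claim.

\medskip
\noindent{\bf Claim 4.} {\it $h_1=h_2$.}

The sign in Claim 3 may depend on $x$. To remove this ambiguity we use the polarization $e_3$. Let $k>0$, let $\alpha(O)$ be bounded and measurable, and put
\[
\psi_1=\alpha(O)e^{-ike_3\cdot x},\qquad\psi_2=1,\qquad g_j=-S_j\big((\theta\cdot b_j)(e_3\cdot b_j)\psi_j\big).
\]
Then $(g_j,\psi_j)$ is a $j$-profile. By Claim 3, the first two terms in \eqref{I} vanish. Lemma \ref{identity} gives
\[
k^2\int_{SO(3)}\alpha(O)\,(\hat h_2-\hat h_1)(ke_3)\,\mathrm dO=0 .
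\]
Since $\alpha$ and $k$ are arbitrary, $h_1=h_2$. Hence $\mu_1=\mu_2$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{inclusion}}

As in \cite{JWWY}, we find the background constant, then the inclusion, and then the data on its boundary. For the inclusion we combine Isakov's singular solutions \cite{Isa} with \eqref{monoineq}.

We use the following form of unique continuation. Let $\omega\subset\Omega$ be a connected open set that contains a collar of $\pa\Omega$. Let $(u,p)$ solve the Stokes equations with constant viscosity in $\omega$. Suppose that $u=0$ on $\Gamma$ and that $t(u,p)$ annihilates all data of zero flux supported in $\Gamma$. Then $t(u,p)=0$ on $\Gamma$, after a constant is added to $p$. The extension of $(u,p)$ by zero across $\Gamma$ is a solution, and hence is analytic. So $u$ and $p$ vanish in $\omega$.

\begin{lemma}\label{runge}
Let $E\subset\Omega$ be compact, let $\Omega\setminus E$ be connected, and let $\mu$ be constant on $\Omega\setminus E$. Suppose that either $u$ is a $\mu$-solution near $E$, or $E=\overline D$ for a Lipschitz open set $D$ and $u\in H^1(D)$ is a $\mu$-solution in $D$. Then there are $\mu$-solutions $u_n$ in $\Omega$, with data supported in $\Gamma$, such that $\cD(u_n)\to\cD(u)$ in $L^2(E)$.
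\end{lemma}

\begin{proof}
Let $F\in L^2(E)$ be a symmetric matrix field, extended by zero, which is orthogonal to the strains of all $\mu$-solutions with data supported in $\Gamma$. There are a solenoidal $v\in H^1_0(\Omega)$ and $\varpi\in L^2(\Omega)$ such that
\begin{equation}\label{dual}
\int_\Omega(\mu\cD(v)-F-\varpi I):\cD(\phi)\dx=0\qquad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}
The integral also vanishes when $\phi$ is a $\mu$-solution with data supported in $\Gamma$. By unique continuation, $v$ and the normalized $\varpi$ vanish outside $E$. In the second case this implies $v\in H^1_0(D)$. Take for $\phi$ in \eqref{dual} a cutoff of $u$ in the first case, and an extension of $u$ in the second. We get
\[
\int_EF:\cD(u)\dx=\int_E\mu\cD(v):\cD(u)\dx=0,
\]
because $v$ is an admissible test field for the equation of $u$.
\end{proof}

By Lemma \ref{mono}, $\mu_{0,1}=\mu_{0,2}=:\mu_0$. Let $\omega$ be the component of $\Omega\setminus(\overline{D_1}\cup\overline{D_2})$ that contains a collar of $\pa\Omega$, and let $E=\Omega\setminus\omega$. If $\pa\omega\cap\Omega\subset\overline{D_2}$, then $\omega=\Omega\setminus\overline{D_2}$ by connectedness, and so $D_1\subset D_2$. The same holds with the indices exchanged.

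Suppose that $D_1\ne D_2$. After relabelling, there is then a point $x_*\in(\pa\omega\cap\pa D_1)\setminus\overline{D_2}$. Choose a ball $B\Subset\Omega\setminus\overline{D_2}$ centred at $x_*$, so small that $\mu_1-\mu_2$ has one sign and is bounded away from zero on $B\cap D_1$. On $B\setminus\overline{D_1}$ this difference is zero.

Let $x_k\in\omega$ tend to $x_*$. Let $\Phi_k$ be the Stokeslet for the viscosity $\mu_0$, with a fixed nonzero force at $x_k$. Let $r_k\in H_0^1(\Omega)$ be the solenoidal field with
\[
\int_\Omega\mu_2\cD(r_k):\cD(\phi)\dx=-\int_{D_2}(\mu_2-\mu_0)\cD(\Phi_k):\cD(\phi)\dx
\]
for all solenoidal $\phi\in H_0^1(\Omega)$. The sequence $r_k$ is bounded in $H^1$, and $u_k=\Phi_k+r_k$ is a $\mu_2$-solution near $E$. Since $\mu_1=\mu_2$ outside $E$, Lemma \ref{runge} shows that $u_k$ satisfies both inequalities in \eqref{monoineq}.

The strain of $u_k$ is bounded in $L^2(E\setminus B)$. On the other hand, the strain of a Stokeslet is homogeneous of degree $-2$ and nonzero almost everywhere, and $D_1$ contains a truncated cone with vertex $x_*$. By Fatou's lemma,
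\[
\int_{B\cap D_1}|\cD(u_k)|^2\dx\longrightarrow\infty .
\]
This contradicts one of the two inequalities in \eqref{monoineq}. Hence $D_1=D_2=:D$.

Now let $u_1$ and $u_2$ be the $\mu_1$- and $\mu_2$-solutions with the same data supported in $\Gamma$. By polarization and unique continuation, $u_1=u_2$ in $\Omega\setminus\overline D$. So their traces on $\pa D$ agree, and so do the powers they dissipate in $D$. By Lemma \ref{runge} and Korn's inequality, these traces are dense in the space of all admissible data on $\pa D$, modulo rigid motions of the components of $D$. The dissipated power is continuous and is unchanged by such motions. Therefore $\cE_{a_1}=\cE_{a_2}$ on each component of $D$. Theorem \ref{main} gives $a_1=a_2$, which completes the proof. \qed

\begin{thebibliography}{99}
\small

\bibitem{Cal} A.~P. Calder\'on, \emph{On an inverse boundary value problem}, in Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, pp.~65--73.

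\bibitem{CR} P. Caro and K.~M. Rogers, \emph{Global uniqueness for the Calder\'on problem with Lipschitz conductivities}, Forum Math. Pi, 4 (2016), e2.

\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, \emph{Determining $W^{1,n}$ conductivities for Calder\'on's problem in $\R^n$}, arXiv:2610.01529.

\bibitem{DD} H. Diao and U. Durdiev, \emph{Unique determination of the Lam\'e parameters in three dimensions}, arXiv:2610.14741.

\bibitem{Esk} G. Eskin, \emph{Global uniqueness in the inverse scattering problem for the Schr\"odinger operator with external Yang--Mills potentials}, Comm. Math. Phys., 222 (2001), pp.~503--531.

\bibitem{ER} G. Eskin and J. Ralston, \emph{On the inverse boundary value problem for linear isotropic elasticity}, Inverse Problems, 18 (2002), pp.~907--921.

\bibitem{Fol} G.~B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{For} O. Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.

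\bibitem{Gri} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{HT} B. Haberman and D. Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J., 162 (2013), pp.~497--516.

\bibitem{HLW} H. Heck, X. Li and J.-N. Wang, \emph{Identification of viscosity in an incompressible fluid}, Indiana Univ. Math. J., 56 (2007), pp.~2489--2510.

\bibitem{Her} I.~W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys., 53 (1977), pp.~285--294.

\bibitem{IY} O.~Yu. Imanuvilov and M. Yamamoto, \emph{Global uniqueness in inverse boundary value problems for the Navier--Stokes equations and Lam\'e system in two dimensions}, Inverse Problems, 31 (2015), 035004.

\bibitem{Isa} V. Isakov, \emph{On uniqueness of recovery of a discontinuous conductivity coefficient}, Comm. Pure Appl. Math., 41 (1988), pp.~865--877.

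\bibitem{JWWY} Y. Jia, C. Wu, H. Wu and J. Yang, \emph{Recovering discontinuous viscosity coefficients for inverse Stokes problems by boundary measurements}, arXiv:2511.18812.

\bibitem{KSS} H. Kang, J.~K. Seo and D. Sheen, \emph{The inverse conductivity problem with one measurement: stability and estimation of size}, SIAM J. Math. Anal., 28 (1997), pp.~1389--1405.

\bibitem{LUW} R.-Y. Lai, G. Uhlmann and J.-N. Wang, \emph{Inverse boundary value problem for the Stokes and the Navier--Stokes equations in the plane}, Arch. Ration. Mech. Anal., 215 (2015), pp.~811--829.

\bibitem{LW} X. Li and J.-N. Wang, \emph{Determination of viscosity in the stationary Navier--Stokes equations}, J. Differential Equations, 242 (2007), pp.~24--39.

\bibitem{GLiu} G. Liu, \emph{Determining the viscosity from the boundary information for incompressible fluid}, arXiv:2006.04310.

\bibitem{MLiu} M. Liu, \emph{Boundary measurements and unique continuation for scalar H\"older conductivities}, arXiv:2612.10207.

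\bibitem{OA1} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, github.com/openai/math, 2026.

\bibitem{OA2} OpenAI, \emph{Global uniqueness for the smooth isotropic elasticity inverse problem}, preprint, github.com/openai/math, 2026.

\bibitem{ST} M. Salo and L. Tzou, \emph{Carleman estimates and inverse problems for Dirac operators}, Math. Ann., 344 (2009), pp.~161--184.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., 125 (1987), pp.~153--169.

\end{thebibliography}

\end{document}
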